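# Can a scalar bottom quark below 15 GeV still be hidden by its decay modes?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We re-examine the MSSM with a scalar bottom quark of mass up to 15 GeV, leaving its decay modes unspecified. Such a particle survives the $Z$-pole and Higgs data if it couples weakly to both bosons. We show that LHC data on its SU(2) partners close this remaining region. If the lighter stop is above 160 GeV, the second sbottom yields too many $Z$ pairs. Otherwise the stop either yields too many $W$ pairs or forms a bound state that would have been seen in the diphoton spectrum. In each case the calculated rate is at least twice the limit. The exclusion assumes that the partners have small widths into other channels, which still allows a light bino, a gravitino or small $R$-parity violating couplings.

---

Mass limits on new coloured particles usually depend on how they decay, so a very light state with unusual decays can escape them. The standard example is a scalar bottom quark with a mass of a few GeV. Carena, Heinemeyer, Wagner and Weiglein [1] showed that it was compatible with the electroweak precision data and the Higgs-mass bound of 2000, within the minimal supersymmetric standard model (MSSM). Their scenario needs a small sbottom coupling to the $Z$ and a light stop.

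Later work narrowed this possibility. For hadronic decays, Janot excluded masses below 7.5 GeV using $e^+e^-$ cross sections [2]. The strongest decay-independent analysis known to us is that of Batell, Wagner and Wang [3]. They found that a sbottom below about 15 GeV must nearly decouple from both the $Z$ and the Higgs boson $h$, and that the second sbottom must then be lighter than about 300 GeV. This region passed their fits. They stressed the importance of searching for the second sbottom, and surveyed such searches for particular choices of the lightest superpartner.

Here we exclude that region without choosing a decay mode for the light sbottom. The first two steps below follow Ref. [3], with current data. The other tools have been applied to light stops before: gluon fusion [4], the $WW$ and $t\bar t$ rates [5], and stoponium [6,7]. What we add is the demonstration that these constraints, together with the $ZZ$ rate, leave no gap.

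We denote the sbottoms by $\tilde b_{1,2}$, with masses $m_1<m_2$ (the reverse of the labelling in Ref. [1]), and the lighter stop by $\tilde t_1$, with mass $m_{\tilde t}$. The left-handed fractions of $\tilde b_1$ and $\tilde t_1$ are $x$ and $y$, and $\Delta=m_2^2-m_1^2$. We use $v=246.2$ GeV, $s_W^2=0.2315$, $m_h=125.1$ GeV and $m_b=3$ GeV. Our result is that **$m_1\le15$ GeV is excluded** under the following assumptions.

**(a)** The Higgs sector is in the decoupling limit, $\tan\beta\ge10$, $m_{\tilde t_2}\ge500$ GeV, and the squark generations do not mix. Squark couplings to $h$ are taken at lowest order. Other superpartners do not affect the $Z$ and Higgs observables.

**(b)** Let $\Gamma^X_{\tilde t}$ be the width of $\tilde t_1$ into everything except $W^{(*)}\tilde b_1$. Let $\Gamma^X_{\tilde b}$ be the width of $\tilde b_2$ into final states without a squark. Then
$$
\Gamma^X_{\tilde t}\le50\ {\rm keV}\quad(\text{if }m_{\tilde t}\le160\ {\rm GeV}),\qquad
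\Gamma^X_{\tilde b}\le1.7\times10^{-4}\,m_2\quad(\text{if }m_2>140\ {\rm GeV}).\tag{1}
$$

**(c)** At LEP, $Z\to\tilde b_1\tilde b_1^*$ events were either counted as hadronic or missed, in any proportion. At the LHC, leptonic $W$ and $Z$ pairs from squark decays are selected with at least half the efficiency of their standard model (SM) counterparts. Much less suffices for virtual $W$ bosons, as specified below.

**(d)** The stoponium ground state is not within about 1 GeV of $h$, where the two could mix.

The condition on $\tilde t_2$ is mild, since a heavy stop is needed to reach the observed Higgs mass [1,3]. No restriction is placed on the width or lifetime of $\tilde b_1$. We return to (b) and (c) at the end.

We begin with the $Z$ width,
$$
\Gamma(Z\to\tilde b_1\tilde b_1^*)=6\,\Gamma_\nu\Big(\frac{s_W^2}{3}-\frac x2\Big)^2\Big(1-\frac{4m_1^2}{M_Z^2}\Big)^{3/2}K ,\tag{2}
$$
where $\Gamma_\nu=167.2$ MeV and the QCD factor obeys $K\ge1+4\alpha_s/\pi=1.15$ [8]. For $m_1\le15$ GeV this width is at least $5.78\,(1-x/0.1543)^2$ MeV.

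Split it into a part $\Gamma_a$ counted as hadronic and a missed part $\Gamma_b$. The lineshape observables shift by
$$
\delta\Gamma_Z=\Gamma_a+\Gamma_b,\qquad \frac{\delta R_\ell}{R_\ell}=\frac{\Gamma_a}{\Gamma_{\rm had}},\qquad
\frac{\delta\sigma_{\rm had}}{\sigma_{\rm had}}=\frac{\Gamma_a}{\Gamma_{\rm had}}-\frac{2(\Gamma_a+\Gamma_b)}{\Gamma_Z}.
$$
A single combination therefore bounds the total for any splitting:
$$
T\equiv0.35\,\delta\Gamma_Z+783\ {\rm MeV}\,\frac{\delta R_\ell}{R_\ell}-879\ {\rm MeV}\,\frac{\delta\sigma_{\rm had}}{\sigma_{\rm had}}=\Gamma_a+1.05\,\Gamma_b .\tag{3}
$$

The measurements are $\Gamma_Z=2495.5\pm2.3$ MeV, $R_\ell=20.767\pm0.025$ and $\sigma_{\rm had}=41.480\pm0.033$ nb [9]. The correlations of $\sigma_{\rm had}$ with the first two are $-0.3$ and $+0.2$. The SM values for $\alpha_s(M_Z)=0.1184$ are 2494.7 MeV, 20.736 (for massless leptons) and 41.490 nb [10].

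Hence $T=1.7\pm1.45\pm0.5$ MeV, where the second error covers higher orders and the lattice uncertainty on $\alpha_s$ [11]. We omit the slower running of $\alpha_s$ and the squark contribution to $\Delta\rho$, both of which would tighten the limit. At 95% C.L. the new width is below 4.3 MeV, so
$$
0.021\le x\le0.29 .\tag{4}
$$

The second step uses the Higgs couplings $\lambda_{ij}$, which are the matrix elements of $\partial{\cal M}^2/\partial v$ between mass eigenstates. The sbottom mass matrix has diagonal entries $m_Q^2+d_L$ and $m_D^2+d_R$, with
$$
d_L=m_b^2+|\cos2\beta|M_Z^2\Big(\frac12-\frac{s_W^2}{3}\Big),\qquad d_R=m_b^2+|\cos2\beta|M_Z^2\,\frac{s_W^2}{3}.
$$
Both $d_L$ and $d_R$ scale as $v^2$. The off-diagonal entry scales as $v$ and has modulus $\sqrt{x(1-x)}\,\Delta$. It follows that
$$
\begin{aligned}
v\lambda_{11}&=2\,[\,x\,d_L+(1-x)\,d_R-x(1-x)\Delta\,],\\
v\lambda_{22}&=2(d_L+d_R)-v\lambda_{11},\\
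v|\lambda_{12}|&=\sqrt{x(1-x)}\;\big|(1-2x)\Delta-2(d_L-d_R)\big| .
\end{aligned}\tag{5}
$$
From here on, squared masses are given in GeV$^2$. For $\tan\beta\ge10$ one has $638\le d_R\le651$ and $2817\le d_L-d_R\le2874$.

The new Higgs width is
$$
\Gamma(h\to\tilde b_1\tilde b_1^*)=\frac{3\lambda_{11}^2}{16\pi m_h}\Big(1-\frac{4m_1^2}{m_h^2}\Big)^{1/2}.
$$
We require it to be below 1.1 MeV, a branching ratio of 21%. This is the CMS limit on undetected decays, which is weaker than the ATLAS limit and than the limits on invisible decays [12]. Decays resembling $b\bar b$ would dilute the other channels in the same way. Then $v|\lambda_{11}|\le380$, and Eq. (5) gives
$$
448+2817\,x\;\le\;x(1-x)\Delta\;\le\;841+2874\,x .\tag{6}
$$

The right inequality reads $\Delta\le841/x+3715/(1-x)$. This function is convex, and on the interval (4) it is largest at $x=0.021$. The left inequality gives $\Delta\ge(\sqrt{448}+\sqrt{3265})^2$. Thus
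$$
78\ {\rm GeV}<m_2<210\ {\rm GeV},\qquad m_Q^2=m_2^2-x\Delta-d_L\le m_2^2-3900 .\tag{7}
$$

The same $m_Q^2$ enters the stop mass matrix. Its left-handed entry is $M_{LL}^2=m_Q^2+m_t^2+D_L$, and its D-terms obey $D_L<D_R<0$. With $\Delta_t=m_{\tilde t_2}^2-m_{\tilde t}^2$ one has $(1-y)\Delta_t=M_{LL}^2-m_{\tilde t}^2$. Therefore
$$
1-y\le\frac{M_{LL}^2}{m_{\tilde t_2}^2}\le\frac{210^2+173^2}{500^2}<0.3 .
$$
The $Z$ coupling of the stop, $y/2-2s_W^2/3$, then exceeds 0.195. The analogue of Eq. (2) is above 6 MeV for $m_{\tilde t}\le38$ GeV, so the stop must be heavier than this.

The Higgs coupling of $\tilde t_2$ is positive. That of $\tilde t_1$ satisfies
$$
v\lambda_{\tilde t}=2\,[\,m_t^2+yD_L+(1-y)D_R-y(1-y)\Delta_t\,]\;\ge\;2\,(m_{\tilde t}^2-m_Q^2).\tag{8}
$$

In the third step we tie $m_{\tilde t}$ to $m_2$ through gluon fusion. A squark of mass $m$ and coupling $\lambda$ shifts the effective coupling $\kappa_g$ by $v\lambda F/(8m^2)$. Here $F=-3\tau[1-\tau f(\tau)]$, $\tau=4m^2/m_h^2$, and $f(\tau)=\arcsin^2\tau^{-1/2}$, continued analytically to $\tau<1$.

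For $m>m_h/2$ one has $F\ge1$. For $\tilde b_1$ one has $|{\rm Re}(1-\tau f)|\le1.12$, so this state lowers $\kappa_g$ by at most $1.5\times1.12\times380/m_h^2=0.041$. Eq. (5) gives $v\lambda_{22}\ge7800$. Using Eqs. (7) and (8), for $m_{\tilde t}>m_2$,
$$
\kappa_g\;\ge\;0.959+\frac{975}{m_2^2}+\frac14\Big(1-\frac{m_2^2-3900}{m_{\tilde t}^2}\Big).\tag{9}
$$

The measured value, $\kappa_g\simeq0.95\pm0.07$ [12], requires $\kappa_g<1.10$. The right side of Eq. (9) increases with $m_{\tilde t}$. Along the line $m_{\tilde t}=m_2+20$ GeV it decreases with $m_2$, and it equals 1.105 at $m_2=140$ GeV. Hence
$$
m_2\le140\ {\rm GeV}\quad\Longrightarrow\quad m_{\tilde t}<m_2+20\ {\rm GeV}.\tag{10}
$$
Only two cases remain:

- **(I)** $38\ {\rm GeV}<m_{\tilde t}\le160$ GeV, with $m_{\tilde t}-m_2\le20$ GeV.
- **(II)** $m_{\tilde t}>160$ GeV, with $140\ {\rm GeV}<m_2<210$ GeV.

For a parent of mass $m$ decaying to $\tilde b_1$ and a boson $V$, define
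$$
\Lambda_V^2=\Big[1-\frac{(M_V+m_1)^2}{m^2}\Big]\Big[1-\frac{(M_V-m_1)^2}{m^2}\Big].
$$
We also need the transition between $\tilde t_1$ and $\tilde b_2$ through a virtual $W$, for a mass difference $\delta<M_W$. Neglecting recoil and taking the propagator at its maximum, the nine fermion channels give
$$
\Gamma_*(\delta)\le\frac{3G_F^2\,\delta^5}{5\pi^3\,(1-\delta^2/M_W^2)^2}.\tag{11}
$$
This is 10 keV for $\delta=20$ GeV and 2.2 MeV for $\delta=50$ GeV. In case (I) the decay $\tilde t_1\to W^*\tilde b_2$ therefore uses at most a fifth of the allowance in Eq. (1). Squark pair cross sections $\sigma$ are taken at 13 TeV and NLO+NLL accuracy [13].

Consider case (I), and let $\Gamma_W$ be the width for $\tilde t_1\to W^{(*)}\tilde b_1$. Above threshold,
$$
\Gamma_W=\frac{x\,y\,m_{\tilde t}^3}{8\pi v^2}\,\Lambda_W^3 .\tag{12}
$$
With $xy\ge0.0147$ and $m_1\le15$ GeV, this exceeds 0.11, 0.82 and 10 MeV for $m_{\tilde t}$ above 100, 110 and 150 GeV, respectively.

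Suppose first that $\Gamma_W\ge0.1$ MeV. The branching ratio $B_W$ is then at least 2/3. It is at least 0.94 above 110 GeV and 0.99 above 150 GeV. The cross sections at 100, 110, 150 and 160 GeV are 1520, 1010, 249 and 185 pb. Hence
$$
\sigma B_W^2\ge180\ {\rm pb}\tag{13}
$$
throughout case (I).

The resulting $e\mu$ events enter the ATLAS measurements $\sigma_{t\bar t}=829\pm15$ pb and $\sigma_{WW}=127\pm4$ pb [14]. Both analyses determine the top contribution by counting $b$ tags. If a $\tilde b_1$ is tagged $u$ times as often as a $b$ jet, then to first order a fraction $2u-u^2$ of the signal is attributed to $t\bar t$ and the remaining $(1-u)^2$ to $WW$. Up to differences between the two selections, the sum does not depend on how $\tilde b_1$ appears in the detector.

The SM predictions are $832\pm46$ pb and $119\pm4$ pb [15]. The summed excess is $5\pm49$ pb, or less than 85 pb at 95% C.L. Eq. (13) is more than twice this limit.

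The $W$ can be virtual only for $m_{\tilde t}<100$ GeV. There $\sigma B_W^2$ exceeds 670 pb and grows roughly as $m_{\tilde t}^{-4}$. The softer leptons then need a relative efficiency of only about $0.13\,(m_{\tilde t}/100\ {\rm GeV})^4$.

Suppose next that $\Gamma_W<0.1$ MeV. Then $m_{\tilde t}<100$ GeV, and the total stop width is $\Gamma_{\tilde t}<0.15$ MeV. This is far below the binding energy, so stop pairs form a scalar bound state $\eta$ of mass $M\simeq2m_{\tilde t}$. Its annihilation widths are [6]
$$
\Gamma_{gg}=\frac43\,\alpha_s^2(M)\,\frac{|R(0)|^2}{M^2},\qquad
\Gamma_{\gamma\gamma}=\frac{32}{27}\,\alpha^2\,\frac{|R(0)|^2}{M^2}.\tag{14}
$$

We use the Coulomb wave function $|R(0)|^2=\frac12(\frac43\alpha_Cm_{\tilde t})^3$ with $\alpha_C=0.14$. This is a low choice. The customary one, $\alpha_s$ at the Bohr momentum [16], is at least 0.17 here and would nearly double the signal.

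The gluon luminosity can be eliminated by comparison with a pointlike scalar $S$ of the same mass:
$$
\sigma(pp\to\eta\to\gamma\gamma)=\frac{\sigma(pp\to S)}{\Gamma(S\to gg)}\;\Gamma_{\gamma\gamma}\;\frac{\Gamma_{gg}}{\Gamma_{gg}+2\Gamma_{\tilde t}}.\tag{15}
$$
For $S$ we take a Higgs-like scalar in the heavy-top limit, whose cross section and width are known at N$^3$LO [17]. The rate (15) falls with $M$, so Table I evaluates it at the upper end of each of three mass ranges.

**Table I.** Stoponium signal at 13 TeV for $\Gamma_{\tilde t}=0.15$ MeV, and the limit used in each range.

| $M$ (GeV) | $\sigma(pp\to S)$ (pb) | $\Gamma(S\to gg)$ (MeV) | $\Gamma_{\gamma\gamma}$ (keV) | $\Gamma_{gg}$ (MeV) | Signal (fb) | Limit (fb) |
|---|---|---|---|---|---|---|
| 70–110 | 58 | 0.243 | 2.8 | 0.79 | 480 | 102 |
| 110–160 | 27 | 0.654 | 4.1 | 1.03 | 130 | 50 |
| 160–200 | 17 | 1.18 | 5.1 | 1.21 | 58 | 25 |

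The first limit is the weakest value found by ATLAS between 66 and 110 GeV; CMS obtains at most 73 fb [18]. The third follows from the weakest fiducial limit above 160 GeV, 12.5 fb [19]. We use an acceptance of 0.5, the value for the lighter Higgs boson under tighter cuts [20].

The second limit is our own inference from the published spectrum. Between 110 and 160 GeV it contains only the Higgs peak, with a fiducial cross section of $67\pm6$ fb [20]. A further signal of 50 fb, or 25 fb fiducial, would be four times this error. Dedicated searches at 8 TeV also found no second peak [21].

The signal exceeds the limit by a factor of at least 2.3 in all three ranges. We have omitted the QCD correction to $\Gamma_{\gamma\gamma}$, of a few tens of percent [22], and the form-factor suppression at transverse momenta above $M$. We have also omitted the excited $S$ states, which add to the signal. The other annihilation channels are of electroweak strength, since the Higgs couplings to gluons and photons forbid a large $\lambda_{\tilde t}$. They would have to exceed $\Gamma_{gg}$ to remove the margin. This disposes of case (I).

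In case (II) the decay $\tilde b_2\to Z\tilde b_1$ is always open. Its width is
$$
\Gamma(\tilde b_2\to Z\tilde b_1)=\Gamma_0\Lambda_Z^3,\qquad \Gamma_0=\frac{x(1-x)\,m_2^3}{16\pi v^2}.\tag{16}
$$
Eq. (4) and the left inequality in Eq. (6) bound $\Gamma_0$ from below through
$$
x(1-x)\,m_2^2\;\ge\;\max\Big\{0.02056\,m_2^2,\ \frac{448}{1-2817/m_2^2}\Big\}.\tag{17}
$$

Three channels with a squark in the final state compete with it. The first is $h\tilde b_1$, with width $\lambda_{12}^2\Lambda_h/(16\pi m_2)$. Since $2(d_L-d_R)<(1-2x)\Delta<m_2^2$, Eq. (5) gives
$$
\frac{\Gamma(\tilde b_2\to h\tilde b_1)}{\Gamma_0}\le H\equiv\Big(1-\frac{m_h^2}{m_2^2}\Big)\Big(1-\frac{5634}{m_2^2}\Big)^2 .\tag{18}
$$

The second is $\tilde b_1\tilde b_1\tilde b_1^*$, through the quartic coupling $a\,(\tilde b_1^\dagger\tilde b_1)(\tilde b_1^\dagger\tilde b_2)$. The bottom Yukawa and QCD terms give $|a|=\sqrt{x(1-x)}\,(1-2x)\,|y_b^2-\frac23g_s^2|$, and the last factor is below one. The width is at most $a^2m_2/(128\pi^3)\le\Gamma_0\,v^2/(8\pi^2m_2^2)$.

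The third is $W^*\tilde t_1$. It is open only for $m_2>160$ GeV and is bounded by Eq. (11) with $\delta=m_2-160$ GeV. Altogether,
$$
B_Z\;\ge\;\Lambda_Z^3\left[\Lambda_Z^3+H+\frac{v^2}{8\pi^2m_2^2}+\frac{\Gamma^X_{\tilde b}+\Gamma_*}{\Gamma_0}\right]^{-1}.\tag{19}
$$
Table II evaluates this bound with the least favourable values of $m_1$, $\Gamma_0$ and $\Gamma^X_{\tilde b}$.

**Table II.** Lower bound on the $ZZ$ rate from $\tilde b_2\tilde b_2^*$ production at 13 TeV.

| $m_2$ (GeV) | $\Gamma_0$ (MeV) | $\Lambda_Z^3$ | $H$ | $B_Z$ | $\sigma$ (pb) | $\sigma B_Z^2$ (pb) |
|---|---|---|---|---|---|---|
| 140 | 24.0 | 0.163 | 0.102 | 0.126 | 343 | 5.4 |
| 150 | 25.2 | 0.225 | 0.171 | 0.156 | 249 | 6.0 |
| 160 | 27.6 | 0.285 | 0.236 | 0.185 | 185 | 6.3 |
| 170 | 33.1 | 0.340 | 0.297 | 0.221 | 139 | 6.8 |
| 190 | 46.3 | 0.438 | 0.403 | 0.280 | 82 | 6.4 |
| 210 | 62.5 | 0.520 | 0.491 | 0.317 | 51 | 5.1 |

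The CMS four-lepton measurement places no veto on jets, $b$ tags or missing momentum. It finds $\sigma_{ZZ}=17.4\pm0.8$ pb, against a prediction of $16.5^{+0.6}_{-0.5}$ pb [23]. An additional contribution must be below 2.5 pb at 95% C.L. The signal is more than twice this over the whole interval, and about five times it or more if $\Gamma^X_{\tilde b}=0$. Case (II) is therefore excluded as well.

It remains to discuss the assumptions. Condition (b) is met in a broad class of models. Even a massless bino gives $\tilde b_2$ a width of only $g'^2(1+3x)\,m_2/(288\pi)$. This satisfies Eq. (1), because Eq. (6) implies $x<0.055$ for $m_2>140$ GeV. A stop below 160 GeV has no flavour-conserving two-body decay into a neutralino. Weakly coupled gravitinos or singlinos are allowed, and so are $R$-parity violating couplings up to about $2\times10^{-3}$, which suffice for prompt $\tilde b_1$ decays. The condition can fail for larger couplings, for sizeable flavour violation, or if a chargino, a non-bino neutralino or the gluino is lighter than the partner squarks.

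We have not simulated the efficiencies in (c). We regard one half as cautious, because the squarks are produced centrally and the leptons from on-shell bosons are about as hard as in the SM processes. If $\tilde b_1$ decays themselves give isolated leptons, events lost to an extra-lepton veto move into multilepton samples, where the SM rate is much smaller. Each experimental input is applied separately at about 95% C.L., and we do not quote a combined confidence level.

Loop corrections to $\lambda_{11}$ would shift Eq. (6). At $m_1=15$ GeV the bound $m_2<210$ GeV has no slack, so this endpoint is a lowest-order result. At $m_1=5$ GeV, Eq. (2) gives $x\ge0.031$. The same bound then survives a shift of 390 GeV$^2$, about half of the tree-level term $x\,d_L+(1-x)\,d_R$.

In conclusion, under assumptions (a)–(d) the MSSM cannot contain a scalar bottom quark lighter than 15 GeV, whichever way it decays. Hiding it from the $Z$ and the Higgs boson forces a squark doublet below about 210 GeV. That doublet would then have appeared in the $ZZ$ rate, in the sum of the $WW$ and $t\bar t$ rates, or as a diphoton resonance. This closes the region left open in Ref. [3], and doubles the mass reach of Ref. [2] without requiring hadronic decays. The argument does not cover heavier sbottoms, for which the $Z$ width gradually stops requiring left–right mixing.
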